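\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eop}{\hfill$\square$\par\medskip}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{rem}[prop]{Remark}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{exam}[prop]{Example}

\title{\bf Monodromy eigenvalues of arrangements\\ via affine lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Libgober's theorem on the monodromy
eigenvalues of the Milnor fiber of an arrangement. It rests on a
condition on affine lines which is preserved by linear projection.
\end{abstract}

\section{Introduction.}

A product $f$ of $d$ pairwise non-proportional linear forms on
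$\CC^{n+1}$ defines an arrangement $\A$ of hyperplanes in $\PP^n$. Its
Milnor fiber is the hypersurface $F=\{f=1\}$, and its monodromy
$T\colon F\to F$ is multiplication by $\zeta=\exp(2\pi\sqrt{-1}/d)$
(cf.\ \cite{milnor}). The eigenvalues of $T$ on homology are thus
$d$-th roots of unity. Libgober \cite[Theorem 3.1]{libgober} found that
in degrees below $n$ they are restricted further by the multiplicities
of $\A$ along any one hyperplane $H\in\A$. The purpose of this note is
to prove his theorem (Theorem \ref{main} below) by basic algebraic
topology.

The proof in \cite{libgober} uses a spectral sequence for a stratified
neighborhood of $H$ and two applications of Lefschetz type theorems.
Cohen, Dimca and Orlik \cite{cdo} extended the result to complex local
systems of any finite rank, with conditions on dense edges only. Their
argument, which can be run without blowing up (cf.\
\cite[sect.~6]{cdo}), is the shortest known to us. It combines a local
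calculation along $H$ with three general theorems: the perversity of
direct images under affine open embeddings, Artin's vanishing theorem
for perverse sheaves, and, for the bounds in lower degrees, the
Lefschetz theorem. Bailet and Yoshinaga \cite{by} gave another proof for
complexified real arrangements, using minimal cell complexes. Liu, Maxim
and Wang \cite{lmw} obtained an integral version by induction on the
dimension, using nearby cycles and again Artin's theorem. The sharper
rank one criteria of Xie \cite{xie} depend on wonderful
compactifications and the vanishing theorems of Esnault and Viehweg.

None of this machinery is needed here. We consider local systems on an
affine arrangement complement which are acyclic on large circles in
affine lines. This property passes trivially to hyperplane sections. Our
observation is that it also passes to the homology of the fibers of a
linear projection. Since the preimage of a line is a plane, this is a
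statement about lines in $\CC^2$, and it follows from one
Mayer--Vietoris sequence. Induction on $n$ then gives the theorem in all
degrees at once, and with integer coefficients. The only other tools are
the Gysin sequence and the homology of a fiber bundle, both recalled
in 2.3.

Several ingredients are old. Removing a divisor in order to get a
fibration by punctured curves is Artin's device \cite{sga}, and Nori
\cite{nori} proves affine vanishing by linear projections. Towers of
such fibrations were used by Cohen and Suciu \cite{cs} to study Milnor
fibers of fiber-type arrangements. Saito \cite{saito} studies line
arrangements by projecting from a general point of one of the lines.
The Gysin sequence appears as a deletion--restriction sequence in
\cite{cohen}. It is combined with monodromy at infinity in \cite{lmw},
where the projection has a one-dimensional base rather than
one-dimensional fibers. Finally, Step 3 below is an easy instance of the
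decomposition of a graph link complement into pieces fibered by circles
(cf.\ \cite{en}).

\section{Preliminaries.}

\paragraph{2.1.}
Local systems are systems of abelian groups, with no finiteness
assumption. A space carrying a local system $\LL$ is called {\it acyclic}
if all its homology groups with coefficients in $\LL$ vanish, including
$H_0$. For a circle with monodromy $\tau$ these groups are the kernel
and the cokernel of $\tau-1$, so the circle is acyclic exactly when
$\tau-1$ is invertible.

Let $U$ be the complement of a finite, possibly empty, set of affine
hyperplanes in $\CC^n$, and let $\LL$ be a local system on $U$. If a
complex affine line $\ell$ meets $U$, then $\ell\setminus U$ is finite.
A circle in $\ell$ is {\it large} if it surrounds all of
$\ell\setminus U$. We call $\ell$ {\it good} if a large circle in $\ell$
is acyclic. The choice of the circle does not matter, since any two are
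homotopic in $\ell\cap U$. In particular, a good line stays good when
further hyperplanes not containing it are removed from $U$.

\paragraph{2.2.}
Write $f=l_1\cdots l_d$ with $H=\{l_1=0\}$, and identify
$\PP^n\setminus H$ with the affine space $\{l_1=1\}\cong\CC^n$. Let $U$
be the complement of $\A$ in this space. The map $F\to U$,
$x\mapsto x/l_1(x)$, is a $d$-fold covering whose deck group is
generated by $T$. Let $\E$ be the local system of $\ZZ[T]$-modules on
$U$ whose stalks are the free abelian groups on the fibers of this
covering. Lifting singular simplices gives
\begin{equation}\label{cover}
H_i(U,\E)=H_i(F,\ZZ)
\end{equation}
as $\ZZ[T]$-modules.

Let $t\mapsto u+tv$ be a line meeting $U$, and suppose that its point at
infinity $[v]\in H$ lies on exactly $m$ hyperplanes of $\A$, counting
$H$. Then {\it the monodromy of $\E$ along a large circle in this line
is $T^m$}. Indeed, $f(u+tv)$ is a polynomial in $t$ of degree $d-m$ with
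all its roots inside the circle. A lift of the circle to $F$ has the
form $z\cdot(u+tv)$ with $z^df(u+tv)=1$, so one positive turn multiplies
$z$ by $\zeta^{-(d-m)}=\zeta^m$.

\paragraph{2.3.}
We shall use two standard facts on homology with local coefficients.

(a) Let $W\subset\CC^n$ be open, $\LL$ a local system on $W$, and $P$ an
affine hyperplane. There is an exact Gysin sequence
$$H_i(W\setminus P,\LL)\to H_i(W,\LL)\to H_{i-2}(W\cap P,\LL).$$
This is the sequence of the pair $(W,W\setminus P)$, rewritten by
excision to a tubular neighborhood of $W\cap P$.

(b) Let $E\to B$ be a fiber bundle over a manifold and $\LL$ a local
system on $E$. Suppose that every fiber $E_y$ has $H_q(E_y,\LL)=0$ for
$q\ne1$. Then the groups $H_1(E_y,\LL)$ form a local system $\LL'$ on
$B$, and
$$H_i(E,\LL)=H_{i-1}(B,\LL').$$
This is the Leray--Serre spectral sequence with a single row. In
particular, if all the fibers are acyclic, then so is $E$.

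\section{Orders of the eigenvalues.}

A {\it stratum} of $\A$ is a maximal set of points of $\PP^n$ which all
lie on the same hyperplanes of $\A$. The number of these hyperplanes is
the {\it multiplicity} of the stratum, and their intersection is its
closure. Codimensions are taken in $\PP^n$.

\begin{theo}\label{main}
Let $H\in\A$ and $1\le k\le n$. Let $m_1,\dots,m_s$ be the
multiplicities of the strata of codimension at most $k$ contained in
$H$. Then every eigenvalue $\xi$ of $T$ on $H_{k-1}(F,\CC)$ satisfies
$\xi^{m_j}=1$ for some $j$. Moreover, for $i<k$ every class in
$H_i(F,\ZZ)$ is annihilated by a power of
$\Delta=\prod_j(T^{m_j}-1)$.
\end{theo}

We deduce this from a statement suited to induction.

\begin{prop}\label{lines}
Let $U\subset\CC^n$ and $\LL$ be as in 2.1. Let $\delta\ge0$ be an
integer and $Z\subset\CC^n$ a finite union of linear subspaces of
dimension at most $\delta$. Suppose that every line which meets $U$ and
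has its direction vector outside $Z$ is good. Then $H_i(U,\LL)=0$ for
$i<n-\delta$.
\end{prop}

\noindent{\bf Proof of Theorem \ref{main}.}
In the setting of 2.2, let $\LL=\E[\Delta^{-1}]$. Let $Z$ be the union
of the cones over the closures of the strata in $H$ of codimension
greater than $k$. These cones are linear subspaces of dimension at most
$n-k$. If a line meets $U$ and has its direction outside $Z$, then by
2.2 the monodromy along a large circle is one of the $T^{m_j}$. Since
$T^{m_j}-1$ divides $\Delta$, it is invertible on $\LL$, and the line is
good. Localization is exact, so (\ref{cover}) and the proposition with
$\delta=n-k$ give
$$H_i(F,\ZZ)[\Delta^{-1}]=H_i(U,\LL)=0\qquad(i<k).$$
This is the second assertion. Tensoring with $\CC$ and applying it to an
eigenvector, we get $\prod_j(\xi^{m_j}-1)=0$, which is the first.
\eop

\noindent{\bf Proof of Proposition \ref{lines}.}
We fix $\delta$ and use induction on $n$. There is nothing to prove for
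$n\le\delta$. For $n>\delta$ we have $Z\ne\CC^n$, so we can choose
linear coordinates $(x,y)\in\CC\times\CC^{n-1}$ with $(1,0)\notin Z$.
Put $p(x,y)=y$. We shall shrink $U$ until $p$ becomes a fiber bundle,
and then show that the base satisfies the hypothesis again.

\medskip
\noindent{\it Step 1: we may remove more hyperplanes.}
Let $P$ be an affine hyperplane meeting $U$. By 2.1, the hypothesis
holds with the same $\delta$ for $U\setminus P$, and also for
$U\cap P\subset P\cong\CC^{n-1}$ (intersect $Z$ with the direction space
of $P$). By induction, $H_{i-2}(U\cap P,\LL)=0$ for $i<n-\delta$. So by
2.3(a) it suffices to prove the proposition for $U\setminus P$.

Each hyperplane of the arrangement is either vertical, that is, the
$p$-preimage of a hyperplane, or the graph $x=g_j(y)$ of an affine
function. Let $g_1,\dots,g_r$ be the distinct functions which occur.
For $j\ne j'$ the set $\{g_j(y)=g_{j'}(y)\}$ is empty or a vertical
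hyperplane. Removing these sets one at a time, we may assume that
$$U=\{(x,y):\ y\in B,\ \ x\ne g_1(y),\dots,g_r(y)\},$$
where $B\subset\CC^{n-1}$ is an arrangement complement at each point of
which the $g_j$ take distinct values.

\medskip
\noindent{\it Step 2: passing to the base.}
Now $p\colon U\to B$ is a fiber bundle whose fiber $U_y$ is a line with
$r$ punctures. (To trivialize it near $y_0$, use the homeomorphisms
$x\mapsto x+\sum_j\varphi_j(x)(g_j(y)-g_j(y_0))$ of $\CC$, where
$\varphi_j$ is a smooth bump function equal to $1$ at $g_j(y_0)$ and to
$0$ at the other punctures.)

The fiber is homotopy equivalent to a connected graph. Hence it has no
homology above degree $1$, and $H_0(U_y,\LL)$ is a quotient of the $H_0$
of a large circle. The latter is zero, because $(1,0)\notin Z$. By
2.3(b),
$$H_i(U,\LL)=H_{i-1}(B,\LL'),\qquad \LL'_y=H_1(U_y,\LL).$$
The set $p(Z)$ is a finite union of linear subspaces of dimension at
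most $\delta$. If $B$, $\LL'$ and $p(Z)$ satisfy the hypothesis, then
induction gives $H_{i-1}(B,\LL')=0$ for $i-1<n-1-\delta$, as required.
It remains to check that they do.

\medskip
\noindent{\it Step 3: lines in the base are good.}
Let $t\mapsto y_0+tw$ be a line meeting $B$, with $w\notin p(Z)$. Its
preimage is a plane with coordinates $(x,t)$, in which the graphs of the
$g_j$ cut out lines $x=a_jt+b_j$. Choose $c>0$ with $|b_j|<c$ for all
$j$. Then choose $R>0$ so large that $y_0+tw\in B$ for $|t|\ge R$, and
\begin{equation}\label{apart}
R\,|a_j-a_{j'}|>4c\qquad\text{whenever }a_j\ne a_{j'}.
\end{equation}
We must show that the circle $|t|=R$ is acyclic for $\LL'$. By 2.3(b),
this means that its preimage
$$M=\{(x,t):\ |t|=R,\ \ x\ne a_jt+b_j\text{ for all }j\}$$
is acyclic for $\LL$.

Every line $x=at+b$ in our plane has direction $(a,w)\notin Z$.
Therefore the circle $C(a,b)=\{(at+b,t):|t|=R\}$ is acyclic as soon as
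it is large, that is, as soon as
\begin{equation}\label{large}
at+b\ne a_jt+b_j\qquad\text{for all $j$ and all $|t|\ge R$.}
\end{equation}
We cover $M$ by two open sets fibered by such circles:
\begin{align*}
M_1&=\{(x,t)\in M:\ |x-a_jt|>c\text{ for all }j\},\\
M_2&=\{(x,t)\in M:\ |x-a_jt|<2c\text{ for some }j\}.
\end{align*}

The function $a=x/t$ makes $M_1$ a trivial circle bundle. Its fibers are
the circles $C(a,0)$ with $R|a-a_j|>c$ for all $j$. They satisfy
(\ref{large}), since $|(a-a_j)t|>c>|b_j|$ for $|t|\ge R$. The
intersection $M_1\cap M_2$ is the part of this bundle over those $a$
with $R|a-a_j|<2c$ for some $j$.

By (\ref{apart}), $M_2$ is the disjoint union of the open sets
$M\cap\{|x-at|<2c\}$, where $a$ runs over the distinct values of the
$a_j$. Fix such an $a$, and let $|b|<2c$. If $a_j\ne a$, then
$$|(at+b)-(a_jt+b_j)|>4c-2c-c>0\qquad\text{for }|t|\ge R.$$
If $a_j=a$, the difference is the constant $b-b_j$. So $C(a,b)$ either
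is disjoint from $M$ or satisfies (\ref{large}). Hence the function
$b=x-at$ makes $M\cap\{|x-at|<2c\}$ a trivial circle bundle over a
punctured disk, with fibers satisfying (\ref{large}).

Thus $M_1$, $M_2$ and $M_1\cap M_2$ are bundles with acyclic fibers, and
they are acyclic by 2.3(b). By the Mayer--Vietoris sequence, so is $M$.
\eop

\begin{coro}
If $m_1,\dots,m_s$ are all prime to $d$, then for $i<k$ every class in
$H_i(F,\ZZ)$ is annihilated by a power of $T-1$, and $T$ is the identity
on $H_i(F,\CC)$.
\end{coro}

\noindent{\bf Proof.}
Since $T^d=1$, the operator $T$ is a power of each $T^{m_j}$. Hence
$(T-1)^s$ is a multiple of $\Delta$, and Theorem \ref{main} applies.
Over $\CC$, a unipotent operator of finite order is the identity.
\eop

\section{Remarks and Examples.}

\begin{rem}{\rm
Proposition \ref{lines} applies to other local systems as well. Let
$\LL$ have complex rank one, with monodromy $\lambda_K$ about $K\in\A$.
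A large circle in a line whose point at infinity lies in a stratum
$S\subset H$ has monodromy
$\prod_{K\not\supset S}\lambda_K=\prod_{K\supset S}\lambda_K^{-1}$. So,
for $k\le n$, we get $H_i(U,\LL)=0$ for $i<k$ provided that
$\prod_{K\supset S}\lambda_K\ne1$ for all strata $S\subset H$ of
codimension at most $k$. This statement, like the proposition itself for
complex local systems of finite rank, also follows from \cite{cdo}.}
\end{rem}

\begin{rem}{\rm
The first assertion of Theorem \ref{main} is Theorem 3.1 of
\cite{libgober}. We do not reprove the further refinements in Remarks
3.2 and 3.3 of that paper, such as the restriction to dense edges
established in \cite{cdo}. The induction does not preserve the dense
edge hypothesis, because the hyperplanes removed in Step 1 can make an
edge dense.}
\end{rem}

\begin{exam}{\rm
Let $f=x_1x_2(x_1+x_2)$. For $n=1$, the Milnor fiber is a connected
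cyclic triple cover of $\PP^1$ minus three points, so
$\xi=\exp(2\pi\sqrt{-1}/3)$ is an eigenvalue on $H_1(F,\CC)$. The only
multiplicity along $H$ is $1$. Thus the restriction $k\le n$, implicit
in \cite{libgober}, is necessary.

For $n=2$ the same polynomial defines three concurrent lines. The Milnor
fiber is the product of the previous one with $\CC$, so $\xi$ is still
an eigenvalue on $H_1$. It is now accounted for by the triple point. In
the affine plane we have two parallel lines, and the triple point is
their common direction. It enters Step 3 through the circles which
fiber $M_2$.}
\end{exam}

\end{document}
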